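\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tensor}{\mathbin{\bar\otimes}}
\newcommand{\norm}[1]{\left\|#1\right\|}
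\newcommand{\emb}{\hookrightarrow}
\newcommand{\nemb}{\not\hookrightarrow}
\newcommand{\ind}{\mathbf 1}
\newcommand{\px}{\mathbf x}
\newcommand{\py}{\mathbf y}
\newcommand{\pw}{\mathbf w}
\newcommand{\pb}{\mathbf b}
\title[Non-universality of separable $L_p$-spaces]{Non-universality of separable noncommutative $L_p$-spaces for commutative cores of symmetric operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Given any von Neumann algebra $\N$ with separable predual, we find a separable symmetric sequence space $E$ and a $\mathrm{II}_1$ factor $\M$ such that, for all $1\leq p<2$ at once, the ideal $C_E$ embeds isomorphically into $L_p(\M)$ and $E$ does not embed into $L_p(\N)$. Gao and Huang obtained the case $\N=L_\infty(0,1)$, with $E$ depending on $p$. In that case we can take $\M$ hyperfinite. We also give an example in which $E$ is not even crudely finitely representable in $C_p$. As a consequence of the construction, $\mathrm{II}_1$ factors with separable predual give rise to continuum many pairwise non-isomorphic $L_p$-spaces for every $1\leq p<\infty$, $p\neq2$.
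\end{abstract}
\maketitle

\section{Introduction}

For a symmetric Banach sequence space $E\subset c_0$, let $C_E$ be the space of compact operators $A$ on $\ell_2$ whose singular value sequence $\mu(A)$ lies in $E$, with
\[
 \norm{A}_{C_E}=\norm{\mu(A)}_E .
\]
It is a Banach ideal \cite{KS}, and its diagonal part, the commutative core, is an isometric copy of $E$. The choice $E=\ell_p$ gives the Schatten class $C_p$.

By a noncommutative probability space we mean a von Neumann algebra with a faithful normal tracial state. For a general von Neumann algebra $\N$, the space $L_p(\N)$ is understood in the sense of Haagerup (see \cite{PX}). The hyperfinite $\mathrm{II}_1$ factor is denoted by $\R$. A noncommutative probability space is \emph{Connes-embeddable} if each of its subalgebras with separable predual has a trace-preserving embedding into the tracial ultrapower $\R^\omega$. The notation $X\emb Y$ means that the Banach space $X$ is isomorphic to a subspace of $Y$. We say that $X$ is \emph{crudely finitely representable} in $Y$ if its finite-dimensional subspaces embed into $Y$ with uniformly bounded distortion.

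Fix $1\leq p<2$ and a separable symmetric sequence space $E\neq\ell_p$. Junge, Sukochev and Zanin showed that $E\emb L_p(0,1)$ implies $C_E\emb L_p(\R)$ \cite[Theorem~3]{JSZ}. They also showed that $C_E$ embeds into the $L_p$-space of some noncommutative probability space exactly when $E$ does \cite[Theorem~6]{JSZ} (see also \cite{HJSZ}), and asked whether this forces $E\emb L_p(0,1)$ \cite[Question~8]{JSZ}. Gao and Huang \cite[Theorem~1.2]{GH} have recently found a counterexample for each $p$. Their space contains $\ell_p$, and it embeds into $L_p(\R)$ \cite[Remark~3.1]{GH}. Their result therefore leaves room for a positive answer once $L_p(0,1)$ is replaced by a larger space.

\begin{quest}\label{quest}
Let $1\leq p<2$. Does $L_p(\R)$, or the $L_p$-space of some other fixed von Neumann algebra with separable predual, contain an isomorphic copy of every separable $E$ for which $C_E$ embeds into the $L_p$-space of a finite von Neumann algebra?
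\end{quest}

Our main result says that no such algebra exists.

\begin{theorem}\label{thm:main}
Let $\N$ be a von Neumann algebra with separable predual. There are a separable symmetric Banach sequence space $E$ and a Connes-embeddable $\mathrm{II}_1$ factor $\M$ with separable predual such that
\[
 C_E\emb L_p(\M),\qquad E\nemb L_p(\N)\qquad\text{for all }1\leq p<2 .
\]
\end{theorem}

Two complements to Theorem~\ref{thm:main} come from the same method. The first places the ideal in $L_p(\R)$, which the argument of \cite{GH} does not do (see \cite[Remark~3.1]{GH}). The second gives a local obstruction. It is the only statement in this paper that depends on the negative solution of the Connes embedding problem \cite{JNVWY}.

\begin{theorem}\label{thm:ends}
\leavevmode
\begin{enumerate}
\item[(i)] There is a separable symmetric Banach sequence space $E$ such that $C_E\emb L_p(\R)$ and $E\nemb L_p(0,1)$ for all $1\leq p<2$.
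\item[(ii)] There are a separable symmetric Banach sequence space $E$ and a $\mathrm{II}_1$ factor $\M$ such that, for all $1\leq p<2$, we have $C_E\emb L_p(\M)$, while $E$ is not crudely finitely representable in $C_p$ and $E\nemb L_p(\N,\tau)$ for every Connes-embeddable $(\N,\tau)$.
\end{enumerate}
\end{theorem}

The obstruction used in \cite{GH} comes from the work of Haagerup, Rosenthal and Sukochev \cite{HRS}, who also classified the $L_p$-spaces of hyperfinite semifinite algebras. More recent non-isomorphism theorems rest on the type of the algebra \cite{HS} and on its flow of weights \cite{GHZ}. These invariants do not distinguish one $\mathrm{II}_1$ factor from another. We know of no earlier example of a $\mathrm{II}_1$ factor $\M$ with separable predual for which $L_p(\M)\nemb L_p(\R)$ as a Banach space, quite apart from the requirement of a symmetric basis.

Our invariant is the following. For a noncommutative probability space $(\N,\tau)$, let $\tN=\N\tensor L_\infty(0,\infty)$ with the product trace. Let $\cF$ be a set of projections in a von Neumann algebra, with $0,1\in\cF$. An \emph{$\varepsilon$-model of $\cF$ over $\N$} is a map $\phi$ from $\cF$ to the projections of finite trace in $\tN$ such that $\phi(0)=0$, $\norm{\phi(1)}_2=1$ and
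\[
 \norm{\phi(P+Q)-\phi(P)-\phi(Q)}_2\leq\varepsilon
 \qquad\text{whenever }P,\,Q,\,P+Q\in\cF .
\]
Both theorems above are deduced from the next one, in which $\A^\infty$ denotes the tracial tensor product of countably many copies of $\A$.

\begin{theorem}\label{thm:key}
Let $\cF$ be a countable set of projections in a noncommutative probability space $(\A,\rho)$, with $0,1\in\cF$. There is a separable symmetric Banach sequence space $E$ with the following properties.
\begin{enumerate}
\item[(i)] $C_E\emb L_p(\R\tensor\A^\infty)$ for all $1\leq p<2$.
\item[(ii)] If $E\emb L_p(\N,\tau)$ for some $1\leq p<2$ and some noncommutative probability space $(\N,\tau)$, then $\cF$ has an $\varepsilon$-model over $\N$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Note that the embedding in (ii) may have any distortion, whereas the error $\varepsilon$ is arbitrarily small and uniform over $\cF$. We prove Theorem~\ref{thm:key} in Sections~\ref{sec:symm} and~\ref{sec:models}. In Sections~\ref{sec:rigid} and~\ref{sec:proof} the uniformity allows us to combine relative property (T) with separability. This last step follows the pattern of Ozawa's theorem that no separable $\mathrm{II}_1$ factor is universal for $*$-embeddings \cite{Oz1} (see also \cite{NPS}).

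\section{Symmetrization of families of projections}\label{sec:symm}

Scalars are complex unless stated otherwise. The letters $r_i$ stand for independent Rademacher variables, and a selector is a $\{0,1\}$-valued random variable. We regard $c_{00}$ as the diagonal of $\bbM_\infty=\bigcup_n\bbM_n$, and write $x^{(n)}$ for the copy of $x$ in the $n$th factor of an infinite tensor product.

The first lemma removes the dependence on $p$. It is modelled on the series representation of stable variables (compare \cite{Junge}). Put $c_n=n^{-1/2}(1+\log n)^{-1}$, so that $c_1=1$ and $\sum_nc_n^2\leq2$. For a noncommutative probability space $\B$, define a $*$-preserving linear map
\[
 S\colon L_2(\B)\to L_2\big(L_\infty(0,1)\tensor\B^\infty\big),\qquad
 Sx=\sum_{n=1}^\infty c_nr_n\otimes x^{(n)} .
\]
If $x$ is self-adjoint, then the $x^{(n)}$ commute and are independent, so the distribution of $Sx$ is determined by that of $x$.

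\begin{lemma}\label{lem:S}
There are constants $\kappa(\delta)$, $\delta>0$, and $M_p$, $1\leq p<2$, such that for all $x\in L_2(\B)$,
\begin{gather}
 \norm{x}_1\leq\norm{Sx}_1\leq2\norm{x}_2,\qquad
 \norm{Sx}_1\leq\delta\norm{x}_2+\kappa(\delta)\norm{x}_1,\label{eq:S1}\\
 \norm{Sx}_p\leq M_p\norm{Sx}_1.\label{eq:S2}
\end{gather}
\end{lemma}
\begin{proof}
The first two inequalities follow by integrating $Sx$ against $r_1$ and by orthogonality. For the third, use
\[
 \norm{Sx}_1\leq\sum_{n\leq N}c_n\norm{x}_1+\Big(\sum_{n>N}c_n^2\Big)^{1/2}\norm{x}_2
\]
with $N$ large.

By taking real and imaginary parts, it suffices to prove \eqref{eq:S2} for self-adjoint $x\neq0$. Then $Y=Sx$ is a classical symmetric random variable. Let $Y_1,\ldots,Y_N$ be independent copies of $Y$. Their sum is distributed as $\sum_kc_{\lceil k/N\rceil}r_k\otimes x^{(k)}$, and $c_{\lceil k/N\rceil}\leq b_Nc_k$ with $b_N=\sqrt N(1+\log N)$. The contraction principle gives $\norm{Y_1+\dots+Y_N}_1\leq b_N\norm{Y}_1$. For $t=4b_N\norm{Y}_1$, the inequalities of L\'evy and Markov yield
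\[
 1-\big(1-\Prob(|Y|>t)\big)^N=\Prob\big(\max_l|Y_l|>t\big)
 \leq2\,\Prob\big(|Y_1+\dots+Y_N|>t\big)\leq\tfrac12 .
\]
Hence $\Prob(|Y|>4b_N\norm{Y}_1)\leq1/N$ for every $N$, and so
\[
 \norm{Y}_p^p\leq\norm{Y}_1^p\sum_{N=1}^\infty\frac{(4b_{N+1})^p}{N(N+1)} .
\]
The series converges for $p<2$.
\end{proof}

The second lemma provides a fermionic variant of the noncommutative Kruglov operator of \cite{JSZ}.

\begin{lemma}\label{lem:K}
For every integer $m\geq2$ there is a $*$-preserving linear map $K_m\colon\bbM_\infty\to\R$ such that, for self-adjoint $A$,
\begin{enumerate}
\item[(i)] the distribution of $K_mA$ depends only on $\mu(A)$, and $\norm{K_mA}_2=\norm{A}_{C_2}$;
\item[(ii)] $\norm{K_mA}_1\leq\sqrt{2/m}$ if $A$ is a projection of rank one;
\item[(iii)] $\norm{K_mA}_1\geq\sqrt m/2$ if $A$ is a projection of rank $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=1/m$. Equip $\mathcal G_n=\bigoplus_{k=0}^nB(\Lambda^k\mathbb C^n)$ with the tracial state $\bigoplus_kt^k(1-t)^{n-k}\Tr$. For $A\in\bbM_n$, define $\partial A\in\mathcal G_n$ by
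\[
 \partial A(v_1\wedge\dots\wedge v_k)=\sum_{i=1}^kv_1\wedge\dots\wedge Av_i\wedge\dots\wedge v_k .
\]
With respect to $\Lambda\mathbb C^{n+1}=\Lambda\mathbb C^n\oplus(\Lambda\mathbb C^n\wedge e_{n+1})$, the map $x\mapsto x\oplus x$ is a trace-preserving embedding of $\mathcal G_n$ into $\mathcal G_{n+1}$ which sends $\partial A$ to $\partial(A\oplus0)$. The inductive limit is hyperfinite, so we may regard $\partial$ as a map from $\bbM_\infty$ into $\R$. If $A$ is self-adjoint with eigenvalues $a_1,\ldots,a_n$, exterior products of its eigenvectors diagonalize $\partial A$. Thus $\partial A$ is distributed as $\sum_ka_k\xi_k$, where the $\xi_k$ are independent selectors of mean $t$. Set
\[
 K_mA=\frac{\partial A\otimes1-1\otimes\partial A}{\sqrt{2t(1-t)}}\in\R\tensor\R\cong\R .
\]
Then $K_mA$ is distributed as $\sum_ka_k\eta_k$, where the $\eta_k$ are independent, symmetric and identically distributed, with
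\[
 \E|\eta_k|=\sqrt{2t(1-t)},\qquad\E\eta_k^2=1,\qquad\E\eta_k^4=\frac1{2t(1-t)}\leq m .
\]
This gives (i) and (ii). The variable $g=m^{-1/2}\sum_{k\leq m}\eta_k$ has $\E g^2=1$ and $\E g^4\leq4$, so $\E|g|\geq1/2$ by H\"older's inequality. This gives (iii).
\end{proof}

We now construct $E$. The lacunary choice of scales follows the symmetrization method of Maurey and Schechtman \cite{MS}, in the vector-valued form given in \cite{GH}.

\begin{proof}[Proof of Theorem~\ref{thm:key}\,(i)]
Models restrict to subsets. We may therefore replace $\cF$ by the countable set of all projections in the ring it generates. Then $\cF$ is closed under complements and orthogonal sums. Let $\cD$ be the set of nonzero projections in $\A^\infty$ of the form
\[
 P_1\otimes\dots\otimes P_n\otimes1\otimes1\otimes\cdots,\qquad n\geq1,\quad P_i\in\cF,
\]
and list $\cD$ as a sequence $(Q_j)_{j\geq1}$. The trace of $\A^\infty$ is again denoted by $\rho$. We apply Lemma~\ref{lem:S} with $\B=\R^\infty\tensor\A^\infty$.

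The numbers $\lambda(m)=\inf_{\delta>0}(\delta+\kappa(\delta)\sqrt{2/m})$ tend to zero. Writing a self-adjoint matrix $A$ as a combination of rank-one projections, we get from \eqref{eq:S1} and Lemma~\ref{lem:K} that
\begin{equation}\label{eq:term}
 \norm{S\big((K_mA)^{(j)}\otimes Q_j\big)}_1
 \leq\min\big\{2\norm{A}_{C_2},\ \lambda(m)\norm{A}_{C_1}\big\}.
\end{equation}
Put $\gamma_i=2^{-i-2}\rho(Q_i)$. Choose inductively first $\beta_i>0$ and then integers $m_j\geq2$ so that
\begin{equation}\label{eq:lacunary}
 4\sum_{j<i}\beta_j\leq\gamma_i\beta_i,\qquad
 \beta_j\lambda(m_j)\leq2^{-j},\qquad
 \beta_j\lambda(m_j)\frac{\sqrt{m_i}}{\beta_i}\leq2^{-j-1}\gamma_i\quad(i<j).
\end{equation}
Define
\[
 JA=\sum_{j=1}^\infty\beta_jS\big((K_{m_j}A)^{(j)}\otimes Q_j\big),\qquad A\in\bbM_\infty .
\]
By \eqref{eq:term}, \eqref{eq:lacunary} and \eqref{eq:S2}, the series converges in $L_p$ for all $1\leq p<2$, and
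\begin{equation}\label{eq:Jp}
 \norm{JA}_1\leq\norm{JA}_p\leq M_p\norm{JA}_1 .
\end{equation}
Set
\[
 u_i=\frac1{\beta_i\sqrt{m_i}}\sum_{k=1}^{m_i}e_k\in c_{00},\qquad
 g_i=\beta_i(K_{m_i}u_i)^{(i)} .
\]
Use the first bound in \eqref{eq:term} for $j<i$ and the second for $j>i$. Together with \eqref{eq:lacunary} and Lemma~\ref{lem:K}, this gives
\begin{equation}\label{eq:block}
 \norm{Ju_i-S(g_i\otimes Q_i)}_1\leq\gamma_i,\qquad\norm{g_i}_2=1,\qquad\norm{g_i}_1\geq\tfrac12 .
\end{equation}

Let $A$ be self-adjoint. The operators $(K_{m_j}A)^{(j)}$ commute and are independent, so their joint distribution depends only on $\mu(A)$. It determines the moments of $\sum_{j\leq N}\beta_j(K_{m_j}A)^{(j)}\otimes Q_j$ for each $N$. Hence $\norm{JA}_1$ depends only on $\mu(A)$. In particular, the seminorm $\norm{Ja}_1$ on real sequences $a\in c_{00}$ is invariant under permutations and changes of signs, and is therefore monotone in $|a|$. It is nonzero by \eqref{eq:S1} and \eqref{eq:block}. It follows that
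\[
 \norm{a}_E=\norm{J|a|}_1
\]
is a symmetric norm on $c_{00}$. Its completion $E$ is a separable symmetric Banach sequence space (this standard fact is checked in \cite[Section~2]{GH}), and $\bbM_\infty$ is dense in $C_E$.

We have $\norm{JA}_1=\norm{A}_{C_E}$ for self-adjoint $A\in\bbM_\infty$. Since $J$ preserves adjoints, passing to real and imaginary parts gives
\[
 \tfrac12\norm{A}_{C_E}\leq\norm{JA}_1\leq2\norm{A}_{C_E},\qquad A\in\bbM_\infty .
\]
By \eqref{eq:Jp}, $J$ extends to an isomorphic embedding of $C_E$ into $L_p(L_\infty(0,1)\tensor\B^\infty)$ for all $1\leq p<2$. Finally, $L_\infty(0,1)\tensor\B^\infty$ has a trace-preserving embedding into $\R\tensor\A^\infty$.
\end{proof}

For $Q\in\cD$, let $u(Q)=u_i$ and $g(Q)=g_i$, where $i$ is the first index with $Q_i=Q$. A \emph{partition} is a finite subset of $\cD$ with sum $1$.

\begin{lemma}\label{lem:estimates}
\leavevmode
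\begin{enumerate}
\item[(i)] For every partition $\py$ and all signs, $\big\|\sum_{Q\in\py}\pm u(Q)\big\|_E\geq1/4$.
\item[(ii)] Let $(P_l)$ be a finite family in $\cD$, possibly with repetitions, and let $t_l>0$ be such that $P=\sum_lt_l^2P_l$ is a projection. Then, for every $\delta>0$,
\[
 \E\Big\|\sum_lr_lt_lu(P_l)\Big\|_E\leq\delta\rho(P)^{1/2}+(\kappa(\delta)+1)\rho(P).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:S1} and \eqref{eq:block}, the norm in (i) is at least
\[
 \Big\|\sum_{Q\in\py}\pm g(Q)\otimes Q\Big\|_1-\sum_i\gamma_i
 \geq\frac12\sum_{Q\in\py}\rho(Q)-\frac14=\frac14 .
\]
In (ii) we have $P_l\leq P$ for all $l$. Thus $X=\sum_lr_lt_lg(P_l)\otimes P_l$ satisfies $\norm{X}_1\leq\rho(P)^{1/2}\norm{X}_2$ and $\E\norm{X}_2^2=\rho(P)$. By \eqref{eq:S1},
\[
 \E\norm{SX}_1\leq\delta\rho(P)^{1/2}+\kappa(\delta)\rho(P).
\]
For each $Q\in\cD$ we have $\sum_{P_l=Q}t_l^2\leq1$, so $\E|\sum_{P_l=Q}r_lt_l|\leq1$. The errors in \eqref{eq:block} therefore contribute at most $\sum_{Q_i\leq P}\gamma_i\leq\rho(P)$.
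\end{proof}

\section{Construction of models}\label{sec:models}

In this section $(\N,\tau)$ is a noncommutative probability space. We begin with two general facts. The first is a Kadec--Pe\l czy\'nski type statement, essentially contained in \cite{HRS}.

\begin{lemma}\label{lem:UI}
Let $1\leq p<q\leq2$, and let $X$ be a real-linear subspace of $L_p(\N,\tau)$ of Rademacher type $q$. Then $\norm{xf}_p\to0$ uniformly on the unit ball of $X$ as the trace of the projection $f$ tends to zero. Moreover, the norms of $L_p$ and $L_1$ are equivalent on $X$.
\end{lemma}
\begin{proof}
Suppose that $x_n$ lie in the unit ball of $X$, $\tau(f_n)\to0$ and $\norm{x_nf_n}_p\geq c>0$. Let $e_n$ be the join of $f_n$ and the left support of $x_nf_n$. Then $\tau(e_n)\to0$ and $\norm{e_nx_ne_n}_p\geq c$. The projections $e_n'=e_n\wedge(1-\bigvee_{k>n}e_k)$ are pairwise orthogonal, and $\tau(e_n-e_n')\leq\sum_{k>n}\tau(e_k)$. If we first pass to a sufficiently sparse subsequence, then $\norm{e_n'x_ne_n'}_p\geq c/2$ for all $n$. Consequently,
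\[
 \frac c2N^{1/p}\leq\Big\|\sum_{n\leq N}e_n'x_ne_n'\Big\|_p
 =\Big\|\E\sum_{k\leq N}r_ke_k'\Big(\sum_{n\leq N}r_nx_n\Big)e_k'\Big\|_p
 \leq\E\Big\|\sum_{n\leq N}r_nx_n\Big\|_p=O(N^{1/q}),
\]
a contradiction.

Now choose $\eta>0$ so that $\norm{xf}_p\leq1/2$ on the unit ball of $X$ when $\tau(f)\leq\eta$. For $x\in X$ with $\norm{x}_p=1$, take $f=\ind_{(\eta^{-1/p},\infty)}(|x|)$. Then $2^{-p}\leq\norm{x(1-f)}_p^p\leq\eta^{-(p-1)/p}\norm{x}_1$.
\end{proof}

The second is a dual form of the noncommutative Rosenthal inequality in $L_1$ (compare \cite{JX}). We prove it by the truncation method of Haagerup and Musat \cite{HM}. We shall use the operator Bessel inequality
\begin{equation}\label{eq:bessel}
 \sum_i(\E f_iY)^2\leq\E Y^2
\end{equation}
for a real orthonormal system $(f_i)$ and a bounded random self-adjoint operator $Y$. It follows by expanding $\E(Y-\sum_if_i\E f_iY)^2\geq0$.

\begin{lemma}\label{lem:ros}
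Let a finite set $I$ be divided into blocks $I_a$, and let $m\geq1$. For $i\in I_a$ put $\theta_i=\xi_ar_i$, where the $\xi_a$ are independent selectors of mean $1/m$, independent of $(r_i)$. Let $z_i\in L_1(\N,\tau)$ and $w_i\in\N$ be self-adjoint, and suppose that
\begin{equation}\label{eq:adm}
 \sum_{i\in I_a}w_i^2\leq1\quad\text{for all }a,\qquad\sum_{i\in I}w_i^2\leq m .
\end{equation}
Then
\[
 \sum_i\tau(z_iw_i)\leq6m\,\E\Big\|\sum_i\theta_iz_i\Big\|_1 .
\]
\end{lemma}
\begin{proof}
Put $W=\sum_i\theta_iw_i$, $h_a=\sum_{i\in I_a}w_i^2$ and $H=\sum_a\xi_ah_a$. We claim that
\begin{equation}\label{eq:fourth}
 \E W^4\leq18,\qquad\E(W^4\mid\xi_a=1)\leq18\quad\text{for all }a .
\end{equation}
Under each of these probability measures the selectors are independent, and their means $p_a$ satisfy $\sum_ap_ah_a\leq2$. We use nothing else about them. With $v_i=\xi_aw_i$ for $i\in I_a$, we have
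\[
 \E_rW^4=H^2+\sum_{i<j}(v_iv_j+v_jv_i)^2\leq H^2+2\sum_iv_iHv_i ,
\]
because $(x+x^*)^2\leq2(xx^*+x^*x)$. Next, $\E H^2\leq(\E H)^2+\sum_ap_ah_a^2\leq6$. For $i\in I_a$,
\[
 \E(v_iHv_i)=p_aw_i\E(H\mid\xi_a=1)w_i\leq3p_aw_i^2 .
\]
Summing over $i$ gives at most $6$, and \eqref{eq:fourth} follows.

Write $W=W'+W''$, where $W'=\max(-3,\min(W,3))$ by functional calculus. Since $(|t|-3)_+\leq t^2/12$, we have $(W'')^2\leq W^4/144$. For $i\in I_a$ set
\[
 w_i''=m\E(\theta_iW'')=\E(r_iW''\mid\xi_a=1).
\]
Apply \eqref{eq:bessel} to the system $(\sqrt m\,\theta_i)_{i\in I}$ and, conditionally on $\xi_a=1$, to $(r_i)_{i\in I_a}$. By \eqref{eq:fourth}, we obtain $\sum_{I}(w_i'')^2\leq m/8$ and $\sum_{I_a}(w_i'')^2\leq1/8$. Thus $(2w_i'')$ satisfies \eqref{eq:adm}.

Let $M<\infty$ be the supremum of $\sum_i\tau(z_iw_i)$ subject to \eqref{eq:adm}. As $w_i=m\E(\theta_iW)$,
\[
 \sum_i\tau(z_iw_i)=m\E\,\tau\Big(W'\sum_i\theta_iz_i\Big)+\sum_i\tau(z_iw_i'')
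 \leq3m\,\E\Big\|\sum_i\theta_iz_i\Big\|_1+\frac M2 .
\]
Taking the supremum finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}\,(ii)]
By part (i), $E$ has type $q$ for every $q<2$. Lemma~\ref{lem:UI} therefore shows that $E\emb L_1(\N,\tau)$. Compose this embedding with $x\mapsto(\operatorname{Re}x,\operatorname{Im}x)$ and replace $\N$ by $\N\oplus\N$, which does not change $\tN$ up to a trace-preserving isomorphism. After scaling, we have a real-linear map $V$ from $E$ into the self-adjoint part of $L_1(\N,\tau)$ and a constant $D$ with
\[
 4\norm{a}_E\leq\norm{Va}_1\leq D\norm{a}_E,\qquad a\in E .
\]
Put $z(Q)=Vu(Q)$. For a partition $\py$ and $Q\in\py$, define
\[
 v_\py(Q)=\E\Big[r_Q\operatorname{sgn}\Big(\sum_{Q'\in\py}r_{Q'}z(Q')\Big)\Big],
 \qquad h_\py(Q)=v_\py(Q)^2 .
\]
By \eqref{eq:bessel} and Lemma~\ref{lem:estimates}\,(i),
\begin{equation}\label{eq:norming}
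 \sum_{Q\in\py}h_\py(Q)\leq1,\qquad\sum_{Q\in\py}\tau\big(z(Q)v_\py(Q)\big)\geq1 .
\end{equation}

Write $\py\succ\px$ if every member of $\py$ lies under a member of $\px$. We view a family $h=(h(Q))_{Q\in\py}$ as a vector of the Hilbert space $\ell_2(\py;L_2(\N))$, with norm $\norm{h}$. For $\py\succ\px$ put
\[
 (h|_\px)(P)=\sum_{Q\in\py,\ Q\leq P}h(Q),\qquad P\in\px .
\]
Let $\cC(\px)$ be the closed convex hull of $\{h_\py|_\px:\py\succ\px\}$. Its elements are families of positive operators with sum at most $1$. Positive operators have nonnegative inner products, and hence
\begin{equation}\label{eq:mono}
 h|_\px\in\cC(\px),\qquad\norm{h}\leq\norm{h|_\px}\leq1
 \qquad\text{for }h\in\cC(\py),\ \py\succ\px .
\end{equation}
In particular, each $\cC(\px)$ is weakly compact.

\medskip
\noindent\textit{A uniform lower bound.}
We claim that there is $c>0$ such that
\begin{equation}\label{eq:lower}
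 \norm{h}\geq c\qquad\text{for all partitions }\px\text{ and all }h\in\cC(\px).
\end{equation}
Choose $\delta_0>0$ and then $m$ so that $6D(\delta_0+(\kappa(\delta_0)+1)/\sqrt m)\leq1/3$. By Lemma~\ref{lem:UI}, there is $\eta>0$ such that every projection $g\in\N$ with $\tau(1-g)\leq\eta$ satisfies
\begin{equation}\label{eq:cut}
 \norm{Va-g(Va)g}_1\leq\frac{\norm{a}_E}{18(\kappa(1)+2)},\qquad a\in E .
\end{equation}
Take $c=\sqrt\eta/m$. If \eqref{eq:lower} fails, then $\norm{h}<c$ for some finite convex combination $h=\sum_\py t_\py^2\,h_\py|_\px$, with $t_\py>0$. The projection
\[
 g=1-\bigvee_{P\in\px}\ind_{(1/m,\infty)}(h(P))
\]
satisfies $\tau(1-g)\leq m^2\norm{h}^2\leq\eta$ and $gh(P)g\leq1/m$ for all $P\in\px$.

Let $I$ consist of the pairs $i=(\py,Q)$, where $\py$ occurs in the combination and $Q\in\py$. For $P\in\px$, let $I_P$ be the block of pairs with $Q\leq P$. Put $z_i=t_\py z(Q)$ and $v_i=t_\py v_\py(Q)$. Then
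\[
 \sum_{i\in I_P}v_i^2=h(P),\qquad\sum_{(\py,Q)\in I_P}t_\py^2Q=P .
\]
Since $(gv_ig)^2\leq gv_i^2g$, the family $w_i=\sqrt m\,gv_ig$ satisfies \eqref{eq:adm}. Apply Lemma~\ref{lem:ros}, and then Lemma~\ref{lem:estimates}\,(ii) to the projection $\sum_{P\in\px}\xi_PP$, whose expected trace is $1/m$. This gives
\[
 \sum_i\tau(gz_ig\,v_i)\leq6\sqrt m\,\E\Big\|\sum_i\theta_iz_i\Big\|_1
 \leq6\sqrt m\,D\Big(\frac{\delta_0}{\sqrt m}+\frac{\kappa(\delta_0)+1}m\Big)\leq\frac13 .
\]
On the other hand, Lemma~\ref{lem:ros} with selectors of mean $1$, \eqref{eq:cut}, and Lemma~\ref{lem:estimates}\,(ii) with $P=1$ and $\delta=1$ give
\[
 \sum_i\tau\big((z_i-gz_ig)v_i\big)\leq6\,\E\Big\|\sum_ir_i(z_i-gz_ig)\Big\|_1\leq\frac13 .
\]
But $\sum_i\tau(z_iv_i)\geq1$ by \eqref{eq:norming}. This contradiction proves \eqref{eq:lower}.

\medskip
\noindent\textit{Stabilization along the tensor factors.}
This step was suggested by parallel repetition of projection games, in particular by \cite{DSV}, although no result of that theory is used. Say that a partition is supported in a set of positive integers if all tensor factors of its members outside that set equal $1$. If $\px$ and $\pw$ have disjoint supports, then $\px\pw=\{PQ:P\in\px,\ Q\in\pw\}$ is a partition. Put
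\[
 \cC(\px;\pw)=\{h|_\px:h\in\cC(\px\pw)\},\qquad
 d(\px;\pw)=\min\{\norm{h}^2:h\in\cC(\px;\pw)\}.
\]
The set $\cC(\px;\pw)$ is nonempty, convex and weakly compact, and it decreases when $\pw$ is refined. Define
\[
 \Lambda=\inf_\px\ \lim_{N\to\infty}\ \sup\{d(\px;\pw):\pw\text{ is supported in }[N,\infty)\}.
\]
The suprema decrease with $N$, and $0\leq\Lambda\leq1$.

Fix $\delta>0$. Choose $N$ and a partition $\pb$ supported in $[1,N)$ such that
\begin{equation}\label{eq:base}
 d(\pb;\pw)\leq\Lambda+\delta\qquad\text{for all }\pw\text{ supported in }[N,\infty).
\end{equation}
List the partitions supported in $\{N\}$ as $\px_1,\px_2,\ldots$. By the definition of $\Lambda$, we can choose successively partitions $\pw_1,\pw_2,\ldots$, with pairwise disjoint finite supports in $(N,\infty)$, such that $d(\pb\px_k;\pw_k)\geq\Lambda-\delta$. For $\px$ supported in $\{N\}$, let
\[
 \cC_\infty(\px)=\bigcap_{k\geq1}\cC(\pb\px;\pw_1\cdots\pw_k).
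\]
This set is convex. Since $\cC_\infty(\px_k)\subset\cC(\pb\px_k;\pw_k)$, we have
\begin{equation}\label{eq:below}
 \norm{h}^2\geq\Lambda-\delta,\qquad h\in\cC_\infty(\px).
\end{equation}
By \eqref{eq:base} with $\pw=\px\pw_1\cdots\pw_k$, the $k$th set in the intersection contains some $h$ with $\norm{h|_\pb}^2\leq\Lambda+\delta$. Taking a weak cluster point, we obtain
\begin{equation}\label{eq:above}
 f_\px\in\cC_\infty(\px),\qquad\norm{f_\px|_\pb}^2\leq\Lambda+\delta .
\end{equation}

Let $\py\succ\px$ both be supported in $\{N\}$. The vectors $f_\px$ and $f_\py|_{\pb\px}$ belong to $\cC_\infty(\px)$, and their squared norms are at most $\Lambda+\delta$ by \eqref{eq:mono} and \eqref{eq:above}. Their midpoint satisfies \eqref{eq:below}, so the parallelogram law yields
\begin{equation}\label{eq:consistent}
 \norm{f_\py|_{\pb\px}-f_\px}^2\leq8\delta .
\end{equation}

Identify $\cF$ with its copy in the $N$th tensor factor. Let $\N_\pb=\bigoplus_{R\in\pb}\N$ with the sum of the traces, and for $P\in\py$ put $f_\py[P]=(f_\py(RP))_{R\in\pb}\in\N_\pb$. For distinct $P,Q\in\py$, \eqref{eq:below} and \eqref{eq:above} give
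\begin{equation}\label{eq:orth}
 2\langle f_\py[P],f_\py[Q]\rangle\leq\norm{f_\py|_\pb}^2-\norm{f_\py}^2\leq2\delta .
\end{equation}
Define $\Psi(0)=0$ and $\Psi(P)=f_{\{P,1-P\}}[P]$ for nonzero $P\in\cF$, where zero members of a partition are omitted. By \eqref{eq:mono} and \eqref{eq:lower}, $\norm{\Psi(P)}_2\leq1$ and $\norm{\Psi(1)}_2\geq c$.

\medskip
\noindent\textit{Passage to projections.}
Let $P,Q\in\cF$ be nonzero and orthogonal. Put $\py=\{P,Q,1-P-Q\}$, $h=f_\py[P]$ and $k=f_\py[Q]$. Let $h'$ and $k'$ be the positive and negative parts of $h-k$, and let $v=h-h'=k-k'$. Since $h'k'=0$, we have $\langle v,h'\rangle=\langle k,h'\rangle\geq0$ and $\langle v,k'\rangle=\langle h,k'\rangle\geq0$. Hence \eqref{eq:orth} implies
\[
 \norm{v}_2^2\leq\langle h'+v,k'+v\rangle=\langle h,k\rangle\leq\delta .
\]
By \eqref{eq:consistent}, the operators $\Psi(P)$, $\Psi(Q)$ and $\Psi(P+Q)$ are within $5\sqrt\delta$ in $L_2$ of $h'$, $k'$ and $h'+k'$, respectively. The last three have $L_2$-norm at most $\norm{h-k}_2\leq\norm{h+k}_2\leq1$.

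As in the rounding of almost synchronous correlations \cite{Vidick}, we finish with an inequality of Connes. For positive $x\in\N_\pb$, let $\Pi(x)\in\N_\pb\tensor L_\infty(0,\infty)$ be the projection $t\mapsto\ind_{(\sqrt t,\infty)}(x)$. Then $\norm{\Pi(x)}_2=\norm{x}_2$, and \cite[Lemma~1.2.6]{Connes} states that
\[
 \norm{\Pi(x)-\Pi(y)}_2^2\leq\norm{x-y}_2\norm{x+y}_2,\qquad x,y\geq0 .
\]
Since $\Pi(h'+k')=\Pi(h')+\Pi(k')$, the map $\phi=\Pi\circ\Psi$ satisfies
\[
 \norm{\phi(P+Q)-\phi(P)-\phi(Q)}_2\leq3(10\sqrt\delta)^{1/2}\leq10\delta^{1/4},
 \qquad\norm{\phi(1)}_2\geq c .
\]
Rescale the trace so that $\norm{\phi(1)}_2=1$. With any positive multiple of its trace, $\N_\pb\tensor L_\infty(0,\infty)$ admits a trace-preserving isomorphism onto $\tN$. Thus $\phi$ is a $(10\delta^{1/4}/c)$-model of $\cF$ over $\N$. As $c$ does not depend on $\delta$, the theorem is proved.
\end{proof}

\section{Rigidity of models}\label{sec:rigid}

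Let $\phi$ be an $\varepsilon$-model of $\cF$. We write $x\approx y$ if $\norm{x-y}_2\leq C\varepsilon$ for an absolute constant $C$. First note that
\begin{equation}\label{eq:product}
 \norm{\phi(P)\phi(Q)}_2\leq4\varepsilon\qquad\text{whenever }P,\,Q,\,P+Q\in\cF .
\end{equation}
To see this, let $f_1=\phi(P)$, $f_2=\phi(Q)$, $f=\phi(P+Q)$ and $x=f_1+f_2$. The operator
\[
 f_1f_2+f_2f_1=x^2-x=x(x-f)+(x-f)f+(f-x)
\]
has $L_2$-norm at most $4\varepsilon$, and the square of this norm is $2\norm{f_1f_2}_2^2+2\norm{f_1f_2f_1}_2^2$.

Let $G$ be a countable group of unitaries in a noncommutative probability space $\A_0$, with $-1\in G$. Let $\cF(G)$ be the countable set of projections in $\A_0\otimes\bbM_2$ whose entries are rational linear combinations of elements of $G$. We identify $s\in G$ with $s\otimes1$, and call a self-adjoint unitary a symmetry. An $\varepsilon$-model $\phi$ of $\cF(G)$ produces symmetries
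\[
 \pi(1-2P)=1-2\phi(P)\in\tN,\qquad P\in\cF(G).
\]
They satisfy $\pi(1)=1$ and $\norm{\pi(-1)-1}_2=2$. The matrices in the next proof reduce a conjugacy relation to relations between commuting symmetries. This is a version of a device of Slofstra \cite{Slofstra}.

\begin{lemma}\label{lem:symmetries}
Let $s,a\in G$ be symmetries.
\begin{enumerate}
\item[(i)] If $s$ commutes with $a$, then $\pi(sa)\approx\pi(s)\pi(a)$.
\item[(ii)] If $sas$ commutes with $a$, then $\pi(sas)\approx\pi(s)\pi(a)\pi(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) for all commuting $s=1-2P$ and $a=1-2Q$ with $P,Q\in\cF(G)$. Let $f_1,f_2,f_3$ be the images under $\phi$ of $P-PQ$, $Q-PQ$ and $PQ$. By \eqref{eq:product},
\[
 \pi(s)\pi(a)\approx(1-2f_1-2f_3)(1-2f_2-2f_3)\approx1-2f_1-2f_2\approx\pi(sa).
\]
For (ii), put $b=sas$ and
\[
 c=\begin{pmatrix}1&0\\0&ab\end{pmatrix},\qquad
 x=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
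\]
Each of $(c,s)$, $(a,x)$, $(c,b)$ and $(s,x)$ is a pair of commuting symmetries. Moreover,
\[
 (cs)(ax)=(cb)(sx)=\begin{pmatrix}0&sa\\as&0\end{pmatrix}.
\]
This product is self-adjoint, so $(cs,ax)$ and $(cb,sx)$ are commuting pairs too. Six applications of the first part give
\[
 \pi(c)\pi(s)\pi(a)\pi(x)\approx\pi(c)\pi(b)\pi(s)\pi(x).
\]
Cancelling the unitaries $\pi(c)$ and $\pi(x)$, we obtain (ii).
\end{proof}

Let $\Gamma$ be the vector space over $\mathbb Z/2\mathbb Z$ with basis $\{a_n,b_n:n\in\mathbb Z\}$. Define four involutive automorphisms of $\Gamma$ by
\[
 \alpha_1a_n=a_{-n},\qquad\alpha_2a_n=a_{1-n},\qquad
 \alpha_3b_n=a_n+b_n,\qquad\alpha_4a_n=a_n+b_n\qquad(n\in\mathbb Z),
\]
the remaining basis vectors being fixed in each case. The following lemma is the relative property (T) argument of Burger and Shalom \cite{Burger,Shalom}. That such arguments survive uniform errors was shown by Ozawa \cite{Oz2}. We prove the form that we need.

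\begin{lemma}\label{lem:T}
Let $0<\varepsilon\leq1$, and let $F$ map $\Gamma$ into the unit sphere of a Hilbert space. Suppose that, whenever $\beta$ is a translation of $\Gamma$ or one of $\alpha_1,\ldots,\alpha_4$, there is a unitary $U_\beta$ with
\[
 \norm{F(\beta a)-U_\beta F(a)}\leq\varepsilon,\qquad a\in\Gamma .
\]
If $\norm{F(a_0)-F(0)}\leq\varepsilon$, then $\norm{F(a_n)-F(0)}\leq16\sqrt\varepsilon$ for all $n\geq0$.
\end{lemma}
\begin{proof}
For a finite subgroup $B\subset\Gamma$, define a probability measure on its dual group by
\[
 \nu_B^F(\chi)=\norm{\E_{a\in B}\chi(a)F(a)}^2,\qquad\chi\in\widehat B .
\]
Its Fourier transform is $a\mapsto\E_{b\in B}\langle F(b),F(a+b)\rangle$. We have $\nu_B^{U_\beta F}=\nu_B^F$. Parseval's identity and the Cauchy--Schwarz inequality therefore give, in the total variation norm,
\begin{equation}\label{eq:TV}
 \big\|\nu_B^{F\circ\beta}-\nu_B^F\big\|\leq2\varepsilon .
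\end{equation}
Let $B\subset B'$. Comparing Fourier transforms, we see that the image of $\nu_{B'}^F$ on $\widehat B$ is the average of the measures $\nu_B^{F(\cdot+b)}$ over $b\in B'$. It is thus within $2\varepsilon$ of $\nu_B^F$. Let $B'$ increase to $\Gamma$, lift the measures $\nu_{B'}^F$ to the compact group $\widehat\Gamma$, and let $\nu$ be a weak$^*$ cluster point. For every $B$, the image of $\nu$ on $\widehat B$ is within $2\varepsilon$ of $\nu_B^F$. For $B=\{0,a\}$ this gives
\begin{equation}\label{eq:two}
 \Big|\nu\{\chi:\chi(a)=-1\}-\tfrac14\norm{F(a)-F(0)}^2\Big|\leq2\varepsilon .
\end{equation}
The map $\chi\mapsto\chi\circ\alpha_i$ carries $\nu_{\alpha_iB}^F$ to $\nu_B^{F\circ\alpha_i}$. Since $B$ is arbitrary, \eqref{eq:TV} shows that this map moves $\nu$ by at most $6\varepsilon$ in total variation.

For $\chi\in\widehat\Gamma$, let $k(\chi)$ and $l(\chi)$ be the least $n\geq0$ with $\chi(a_n)=-1$ and with $\chi(b_n)=-1$, respectively, or $\infty$ if there is none. Put
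\[
 \Omega_0=\{k=l<\infty\},\qquad\Omega_1=\{k<l\},\qquad\Omega_2=\{l<k\}.
\]
By \eqref{eq:two}, $\nu\{k=0\}\leq3\varepsilon$. Since $\alpha_2\alpha_1a_n=a_{n+1}$, composition with $\alpha_2\alpha_1$ maps $(\Omega_0\cup\Omega_1)\setminus\{k=0\}$ into $\Omega_1$. Hence
\[
 \nu(\Omega_0)+\nu(\Omega_1)-3\varepsilon\leq\nu(\Omega_1)+12\varepsilon,
\]
that is, $\nu(\Omega_0)\leq15\varepsilon$. Composition with $\alpha_3$ maps $\Omega_1$ into $\Omega_0$, and composition with $\alpha_4$ maps $\Omega_2$ into $\Omega_0$. So $\nu(\Omega_1)$ and $\nu(\Omega_2)$ are at most $21\varepsilon$, and $\nu\{k<\infty\}\leq57\varepsilon$. By \eqref{eq:two}, $\norm{F(a_n)-F(0)}^2\leq236\varepsilon$ for all $n\geq0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ends}}\label{sec:proof}

We need the noncommutative Rosenthal theorem of Junge and Parcet \cite{JP}. It states that if $\N$ is any von Neumann algebra, $1\leq p<2$, and $X\subset L_p(\N)$ does not contain $\ell_p$, then there are $q\in(p,2)$, a positive $d\in L_1(\N)$ and a bounded linear map $u\colon X\to L_q(\N)$ with
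\begin{equation}\label{eq:JP}
 x=d^{1/p-1/q}u(x)+u(x)d^{1/p-1/q},\qquad x\in X .
\end{equation}
In particular, $X\emb L_q(\N)$. The theorem applies to the spaces of Theorem~\ref{thm:key}, since they have type greater than $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Sigma\subset\bbN$, let $\chi_\Sigma$ be the character of $\Gamma$ which equals $-1$ at $a_n$ for $n\in\Sigma$ and $1$ at all other basis vectors. There are symmetries $\lambda_a$ $(a\in\Gamma)$, $s_1,\ldots,s_4$ and $s_\Sigma$ in $\R^\omega$ such that
\begin{equation}\label{eq:relations}
 \lambda_a\lambda_b=\lambda_{a+b},\qquad s_i\lambda_as_i=\lambda_{\alpha_ia},\qquad
 s_\Sigma\lambda_as_\Sigma=\chi_\Sigma(a)\lambda_a .
\end{equation}
Indeed, let $\Gamma_N$ be the finite quotient of $\Gamma$ obtained by reading the indices modulo $N$. Translations and the $\alpha_i$ act on $\ell_2(\Gamma_N)$ by permutation matrices. For $s_\Sigma$, take multiplication by the character of $\Gamma_N$ which agrees with $\chi_\Sigma$ on $a_n$ and $b_n$ for $-N/2<n\leq N/2$. Each relation in \eqref{eq:relations} holds for all large $N$. Now embed these matrix algebras into $\R$ and pass to the ultrapower.

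Let $G_\Sigma$ be the group generated by $-1$ and these symmetries. Choose a $\mathrm{II}_1$ subfactor $\A_\Sigma\subset\R^\omega$ with separable predual containing $G_\Sigma$. Let $E_\Sigma$ be the space which Theorem~\ref{thm:key} assigns to $\cF(G_\Sigma)$. Then
\[
 \M_\Sigma=\R\tensor(\A_\Sigma\otimes\bbM_2)^\infty
\]
is a Connes-embeddable $\mathrm{II}_1$ factor with separable predual, and $C_{E_\Sigma}\emb L_p(\M_\Sigma)$ for all $1\leq p<2$. It suffices to show that, for every $\N$ with separable predual,
\begin{equation}\label{eq:countable}
 \{\Sigma\subset\bbN:E_\Sigma\emb L_p(\N)\text{ for some }1\leq p<2\}\quad\text{is countable.}
\end{equation}

\medskip
\noindent\textit{The case of a noncommutative probability space.}
Suppose that the set is uncountable, and fix a small $\varepsilon>0$. For each $\Sigma$ in it, Theorem~\ref{thm:key} gives an $\varepsilon$-model $\phi_\Sigma$ of $\cF(G_\Sigma)$ over $\N$, with associated symmetries $\pi_\Sigma(t)$. The operators $\pi_\Sigma(t)-1$ lie in the separable space $L_2(\tN)$. Hence there are $\Sigma\neq\Sigma'$ such that $\pi=\pi_\Sigma$ and $\pi'=\pi_{\Sigma'}$ satisfy $\norm{\pi(t)-\pi'(t')}_2\leq\varepsilon$ for the six pairs
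\begin{equation}\label{eq:pairs}
 (t,t')=(\lambda_{a_0},\lambda_{a_0}),\ (s_1,s_1),\ \ldots,\ (s_4,s_4),\ (s_\Sigma,s_{\Sigma'}).
\end{equation}
Exchanging the two sets if necessary, fix $n\in\Sigma\setminus\Sigma'$.

Let $e=\phi_\Sigma(1)$, a unit vector of $L_2(\tN)$. For symmetries $t\in G_\Sigma$ and $t'\in G_{\Sigma'}$, define a unitary on $L_2(\tN)$ by $U(t,t')x=\pi(t)x\pi'(t')$. Put
\[
 F(a)=U(\lambda_a,\lambda_a)e,\qquad a\in\Gamma,
\]
so that $F(0)=e$. By Lemma~\ref{lem:symmetries}\,(i), $\pi(t)\pi(-1)\approx\pi(-1)\pi(t)$, where $\pi(-1)=1-2e$. Thus, for the pairs \eqref{eq:pairs},
\begin{equation}\label{eq:invariant}
 U(t,t')e\approx\pi(t)e\pi(t)\approx e .
\end{equation}
In particular, $F(a_0)\approx F(0)$. Lemma~\ref{lem:symmetries}\,(i) also gives $F(a+b)\approx U(\lambda_b,\lambda_b)F(a)$ for all $a,b\in\Gamma$. For the last five pairs in \eqref{eq:pairs}, Lemma~\ref{lem:symmetries}\,(ii) and \eqref{eq:invariant} give
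\begin{equation}\label{eq:conj}
 U(t\lambda_at,t'\lambda_at')e\approx U(t,t')U(\lambda_a,\lambda_a)U(t,t')e\approx U(t,t')F(a),
 \qquad a\in\Gamma .
\end{equation}
For $(t,t')=(s_i,s_i)$, the left-hand side is $F(\alpha_ia)$. So Lemma~\ref{lem:T} applies with a constant multiple of $\varepsilon$, and $\norm{F(a_n)-e}_2=O(\sqrt\varepsilon)$.

Now take $(t,t')=(s_\Sigma,s_{\Sigma'})$ and $a=a_n$. The left-hand side of \eqref{eq:conj} is
\[
 \pi(-\lambda_{a_n})e\pi'(\lambda_{a_n})\approx\pi(\lambda_{a_n})(1-2e)e\pi'(\lambda_{a_n})=-F(a_n),
\]
which is within $O(\sqrt\varepsilon)$ of $-e$. By \eqref{eq:invariant}, the right-hand side is within $O(\sqrt\varepsilon)$ of $e$. All the constants are absolute and $\norm{e}_2=1$, so this is impossible for small $\varepsilon$.

\medskip
\noindent\textit{The general case.}
Suppose that $E_\Sigma\emb L_p(\N)$, and apply \eqref{eq:JP}. For a rational number $s\in(p,q)$, H\"older's inequality shows that
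\[
 x\mapsto\big(d^{1/s-1/q}u(x),\ u(x)d^{1/s-1/q}\big)
\]
is an isomorphic embedding into $L_s(\N\oplus\N)$. For $1<s<2$, the $L_s$-space of any von Neumann algebra with separable predual embeds into the $L_1$-space of a noncommutative probability space (\cite{Rand}; see \cite[Theorem~1.2]{HJSZ2} for an isometric version). Thus $L_s(\N\oplus\N)\emb L_1(\N_s,\tau_s)$. The range is separable, so we may assume that $\N_s$ has separable predual. Applying the first case to the countably many algebras $\N_s$, we obtain \eqref{eq:countable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
(i) Let $G$ be generated by two anticommuting symmetries $s,a\in\bbM_2$. Apply Theorem~\ref{thm:key} to $\cF(G)\subset\bbM_4$. Since $\R\tensor\bbM_4^\infty\cong\R$, we have $C_E\emb L_p(\R)$ for all $1\leq p<2$. If $E\emb L_p(0,1)$, then $\cF(G)$ has $\varepsilon$-models in a commutative algebra for all $\varepsilon>0$. Lemma~\ref{lem:symmetries} gives
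\[
 \pi(-1)\pi(a)\approx\pi(-a)=\pi(sas)\approx\pi(s)\pi(a)\pi(s)=\pi(a).
\]
For small $\varepsilon$ this contradicts $\norm{\pi(-1)-1}_2=2$.

(ii) By \cite{JNVWY}, there is a $\mathrm{II}_1$ factor $\A$ with separable predual which is not Connes-embeddable. We claim that, for some finite set $\cF\ni0,1$ of projections in $\A$ and some $\varepsilon>0$, there is no $\varepsilon$-model of $\cF$ over any Connes-embeddable algebra.

Otherwise, choose such a model $\phi_i$ over an algebra $\N_i$ for each pair $i=(\cF,\varepsilon)$, and put $e_i=\phi_i(1)$. Let $\mathcal Q$ be the tracial ultraproduct of the noncommutative probability spaces $e_i\tN_ie_i$, along an ultrafilter for which $\cF$ exhausts the projections of $\A$ and $\varepsilon\to0$. If $P,1-P\in\cF$, then \eqref{eq:product} gives $\norm{\phi_i(P)-e_i\phi_i(P)}_2\leq5\varepsilon$. Therefore
\[
 \Theta(P)=(e_i\phi_i(P)e_i)_i
\]
is a projection in $\mathcal Q$ for every projection $P\in\A$. Moreover, $\Theta(1)=1$, and $\Theta$ is additive on orthogonal projections.

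By the theorem of Bunce and Wright \cite{BW}, a bounded, orthogonally additive, Banach space valued map on the projections of a von Neumann algebra without a type $\mathrm I_2$ summand has a bounded linear extension. The extension of $\Theta$ sends orthogonal projections to orthogonal projections, so it is a Jordan $*$-homomorphism by the spectral theorem. Such a map is the direct sum of a $*$-homomorphism and a $*$-antihomomorphism \cite{Stormer}. Hence $\A$ or its opposite has a unital $*$-homomorphism into a nonzero corner of $\mathcal Q$. It preserves the normalized trace, because $\A$ has only one tracial state. But Connes-embeddability passes to tensor products with abelian algebras, direct sums, corners, ultraproducts and opposites. Thus $\A$ is Connes-embeddable, and this contradiction proves the claim.

Apply Theorem~\ref{thm:key} to the set $\cF$ from the claim, and put $\M=\R\tensor\A^\infty$. It remains only to exclude crude finite representability of $E$ in $C_p$. If it holds, then $E$ embeds into the Banach ultrapower $(C_p)_\omega$. By Raynaud's theorem \cite{Raynaud}, there is one von Neumann algebra $\mathcal W$ with $(C_q)_\omega=L_q(\mathcal W)$ for all $1\leq q<\infty$. By \eqref{eq:JP}, $E\emb(C_q)_\omega$ for some $p<q<2$.

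Fix $1<s<q$. Since $\ell_q\emb L_s(0,1)$, \cite[Theorem~3]{JSZ} gives an embedding of $C_q$ into $L_s(\R)$. By Lemma~\ref{lem:UI}, the norms of $L_s$ and $L_1$ are equivalent on its range. A bounded sequence $(x_n)$ in $L_s(\R)$ is uniformly approximated in $L_1$ by its truncations, so it defines an element of $L_1(\R^\omega)$ of norm $\lim_\omega\norm{x_n}_1$. Hence $E\emb(C_q)_\omega\emb L_1(\R^\omega)$. By Theorem~\ref{thm:key}\,(ii), this contradicts the choice of $\cF$.
\end{proof}

\begin{remark}
Fix $1\leq p<2$, and consider the separable symmetric sequence spaces which embed into $L_p(\N)$ for, respectively, $\N=L_\infty(0,1)$, $\N=\R$, $\N=\R^\omega$, and some finite $\N$. These four classes increase. The first inclusion is strict by \cite{GH}, the second by Theorem~\ref{thm:main}, and the third by Theorem~\ref{thm:ends}\,(ii).
\end{remark}

\begin{remark}
The separability assumption in Theorem~\ref{thm:main} cannot be dropped, as the tensor product of all noncommutative probability spaces with separable predual shows. For a given $\N$, the proof shows that all but countably many $\Sigma$ work, but it does not single one out. It also relies on infinite tensor powers, and does not decide whether the $L_p$-space of a free group factor embeds into $L_p(\R)$.
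\end{remark}

\section{Consequences for $L_p$-spaces and function spaces}

For $1\leq p<\infty$, $p\neq2$, the separable infinite-dimensional $L_p$-spaces of hyperfinite semifinite algebras fall into thirteen isomorphism classes \cite{HRS}, whereas hyperfinite type III algebras give continuum many \cite{GHZ}. Without hyperfiniteness, the latter number is attained already in type $\mathrm{II}_1$.

\begin{corollary}\label{cor:continuum}
There is a family of continuum many Connes-embeddable $\mathrm{II}_1$ factors with separable predual whose $L_p$-spaces are pairwise non-isomorphic as Banach spaces for every $1\leq p<\infty$, $p\neq2$.
\end{corollary}
\begin{proof}
Join $\Sigma$ and $\Sigma'$ by an edge if $L_p(\M_\Sigma)$ and $L_p(\M_{\Sigma'})$ are isomorphic for some such $p$. By duality we may then take $p<2$, and so $E_{\Sigma'}\emb L_p(\M_\Sigma)$. By \eqref{eq:countable}, every vertex has countably many neighbours. The connected components are therefore countable, and there are continuum many of them. Choose one $\Sigma$ from each.
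\end{proof}

The function space result \cite[Corollary~4.1]{GH} improves in the same way as its sequence space version.

\begin{corollary}\label{cor:continuous}
Let $1\leq p<2$, and let $\N$ be a von Neumann algebra with separable predual. There is a separable symmetric Banach function space $G(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $G(0,\infty)\nemb L_p(\N)$.
\item[(ii)] The associated operator space $G(\B,\nu)$ over any semifinite $\sigma$-finite von Neumann algebra embeds into the $L_p$-space of some noncommutative probability space.
\end{enumerate}
\end{corollary}
\begin{proof}
The proof of \cite[Corollary~4.1]{GH}, which rests on \cite[Corollary~2]{HJSZ}, starts from any separable symmetric sequence space $E\neq\ell_p$ that embeds into the $L_p$-space of a noncommutative probability space. It produces a separable $G(0,\infty)$ which satisfies (ii) and contains a copy of $E$. Apply it to the space of Theorem~\ref{thm:main}, which differs from $\ell_p$ because it has type greater than $p$.
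\end{proof}

\end{document}
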